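# Closed formulas for all Schubert classes of symplectic and orthogonal affine Grassmannians, and a positive Pieri rule in type C

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for every Schubert class in the torus-equivariant homology and K-homology of the affine Grassmannians of $Sp_{2n}$, $SO_{2n+1}$ and $SO_{2n}$. In type C it yields an integral Giambelli formula and a raising operator formula for all dual affine Schur $P$-functions. We also prove a cancellation-free equivariant Pieri rule in type C. This solves the two problems posed by Ikeda, Iwao and Shimozono, together with K-theoretic versions of both.

## 1. Introduction

### Previous results

Ikeda, Iwao and Shimozono [IIS, Theorem 1.1] identify $H^T_*(\mathrm{Gr}_{Sp_{2n}};\mathbb C)$ with a ring of symmetric functions. The Schubert classes become the dual affine Schur $P$-functions $\hat P^{(n)}_\lambda(y|a)$, which are defined recursively by divided differences. They evaluate these functions for $|\lambda|\le 2n$, prove a factorization formula, and show that $2n$ special classes generate the ring. They leave a Giambelli formula and a Pieri rule as open problems [IIS, §1.4].

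The strongest related results I know are the following.

- Brahma, Ikeda and Shimozono [BIS] construct the analogous realizations for equivariant K-homology in types B and D. They obtain factorization formulas and explicit expressions for small classes. They attribute a type C K-theoretic realization to a separate paper, announced in [IIS], which I have not seen.
- Raising operator formulas for all Schubert classes are known non-equivariantly in type A [BMPS, BMS, IIN].
- Non-equivariant homology Pieri rules are known in types B, C and D [LSS1, Po].
- Equivariant Pieri rules are known in type A, in homology [LS] and K-homology [Br]. The paper [LS] also treats the one-dimensional class in all types, and conjectures an alternating Pieri formula in types B and C.

### What is new

1. **Theorem 1** is a non-recursive formula for *every* equivariant Schubert class in types B, C and D, in both homology and K-homology.
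2. **Theorem 2** solves the Giambelli problem in type C, over $\mathbb Z$ and in both theories. It also gives a raising operator formula for every $\hat P^{(n)}_\lambda(y|a)$.
3. **Theorem 3** solves the Pieri problem in type C by a manifestly positive rule. In K-homology the rule is for the ideal sheaf basis. The type C case of the conjecture in [LS] follows.

The form of Theorem 2(b) is modelled on [BMPS], and the row-by-row proof is similar in spirit to the rotation theorem of [BMP]. Seelinger's thesis [Se, Ch. 5] contains conjectures on the non-equivariant type C functions. As I recall, they include a raising operator formula like the case $a=0$ of Theorem 2(b); I have not been able to compare the statements. The use of interpolation in Theorem 3 follows [LS, Br], and the splitting (13) is suggested by [LR].

## 2. Setting and statements

### 2.1 Schubert classes

Let $G$ be $Sp_{2n}$ (type C), $SO_{2n+1}$ (type B) or $SO_{2n}$ (type D). Assume $n\ge2$, and $n\ge3$ in type D. Take $\beta=0$ for homology and $\beta=-1$ for K-homology, and put

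$$x\oplus y=x+y+\beta xy,\qquad \bar x=\frac{-x}{1+\beta x},\qquad x\ominus y=x\oplus\bar y=\frac{x-y}{1+\beta y}.$$

For a character $\mu$ of $T$, let $a_\mu=\mu$ if $\beta=0$ and $a_\mu=1-e^{-\mu}$ if $\beta=-1$. Put $a_i=a_{\varepsilon_i}$. Then $S=\mathbb Z[a_i,\bar a_i]$ is $H_T^*(\mathrm{pt})$ or $R(T)$. Let $K=\operatorname{Frac}S$ and $\mathcal L=K[t_1^{\pm1},\dots,t_n^{\pm1}]$.

Write $k^*=2n+1-k$. For $1\le k\le n$ set

$$b_k=a_k,\qquad b_{k^*}=\bar a_k,\qquad t_{k^*}=t_k^{-1}.$$

Let $W$ be the group of permutations of $[1,2n]$ commuting with $*$. It acts on $\mathcal L$ by permuting the $b_k$ and the $t_k$.

For $1\le k<2n$, let $s_k\in W$ exchange $k,k+1$ and also $k^*,(k+1)^*$. Thus $s_k=s_{2n-k}$. Let $\theta\in W$ exchange $1$ and $2n$, and put $s_0=s_{2n}=t_1\theta$, where translations act on $\mathcal L$ by multiplication.

The group $\widetilde W=\mathbb Z^n\rtimes W=\langle s_0,\dots,s_n\rangle$ is the affine Weyl group of type C. Let $\widetilde W^0$ be the set of shortest representatives of $\widetilde W/W$.

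We use two known facts.

**(F1)** ([Pe, LSS2]; see [IIS, §3] and [BIS, §2.2].) Localization embeds $H_*^T(\mathrm{Gr}_G)$, respectively $K_*^T(\mathrm{Gr}_G)$, in $\mathcal L$ as an $S$-algebra. For a simple affine reflection $s$ of $G$ whose root has finite part $\alpha$, put

$$A_s=a_{-\alpha}^{-1}(s-1),\qquad D_s=A_s-\beta .$$

These operators satisfy the braid relations. They define $A_w$ and $D_w$ for $w\in\mathbb Z^n\rtimes W_G$, with elements of length zero acting as themselves.

Let $w$ be shortest in $t_\mu W_G$. For $\beta=0$, the element $D_w(1)=A_w(1)$ is the class of the Schubert variety $X_\mu$. For $\beta=-1$, $D_w(1)$ is the class of its structure sheaf and $A_w(1)$ is the class of the ideal sheaf of its boundary. We write $[X_\mu]=D_w(1)$ in both cases.

**(F2)** ([LSS1, Lemma 5.3].) Let $\mathcal P_n$ be the set of partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_l>0)$ with $\lambda_1\le2n$ whose parts of size at most $n$ are distinct. Put $\rho_r=s_{r-1}\cdots s_1s_0$. Then $w_\lambda=\rho_{\lambda_l}\cdots\rho_{\lambda_1}$ is a reduced word, and $\lambda\mapsto w_\lambda$ is a bijection $\mathcal P_n\to\widetilde W^0$.

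In type C, with $b_0=\bar a_1$, the operators are

$$A_k=(b_{k+1}\ominus b_k)^{-1}(s_k-1),\qquad D_k=A_k-\beta\qquad(0\le k<2n).$$

In the orthogonal types we keep these $D_k$, with the following exceptions.

- In type B, $D_0=s_0$ and $D_n=\bar a_n^{-1}(s_n-1)-\beta$.
- In type D, $D_0=s_0$ and $D_n=s_n$.

In every type, define

$$\sigma_\lambda=(D_{\lambda_l-1}\cdots D_1D_0)\cdots(D_{\lambda_1-1}\cdots D_1D_0)(1),\qquad\lambda\in\mathcal P_n .$$

**Lemma 1.** *We have $\sigma_\lambda=[X_{w_\lambda(0)}]$. Hence the $\sigma_\lambda$ are exactly the Schubert classes of $\mathrm{Gr}_G$.*

*Proof.* Let $\widetilde W$ act affinely on $\mathbb R^n$. Apply the letters of $w_\lambda$ to $0$, from right to left. Every right factor of $w_\lambda$ lies in $\widetilde W^0$. So each letter $s_k$ is applied to a point $\mu$ strictly on the positive side of its mirror.

If $D_k\ne s_k$, then $s_k$ is a simple affine reflection of $G$ with the same positive side. Hence $D_k[X_\mu]=[X_{s_k\mu}]$ by (F1).

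If $D_k=s_k$, then $s_k$ preserves the fundamental alcove of $G$. In type B it has length zero. In type D it is an element of length zero times $s_n$, and $s_n$ fixes $1$ and permutes the $D_s$ by conjugation. In both cases $s_k[X_\mu]=[X_{s_k\mu}]$. ∎

### 2.2 Two generating functions

Put

$$\Omega(z)=\prod_{i\ge1}\frac{1-\bar zy_i}{1-zy_i}.$$

The assignment $t_i\mapsto\Omega(a_i)$ defines a $W$-equivariant $K$-algebra map $\gamma$ from $\mathcal L$ to completed symmetric functions in $y$. This is the realization used in [IIS] and [BIS]. In type C with $\beta=0$ we have $\gamma(\sigma_\lambda)=\hat P^{(n)}_\lambda(y|a)$. In types B and D with $\beta=-1$, the $\gamma(\sigma_\lambda)$ are closed affine double $gq$- and $gd$-functions.

Let $\eta(z)\in\mathcal L[z]$ be the polynomial of degree less than $2n$ with

$$\eta(b_k)=\frac{t_k-1}{b_k\oplus b_k}\qquad(1\le k\le2n).$$

It is $W$-invariant by uniqueness. Put $\Theta(z)=1+(z\oplus z)\eta(z)$.

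Below, $(R,\kappa)$ denotes one of two pairs:

- $R=\mathcal L$ and $\kappa=\Theta$;
- $R$ is the ring of symmetric functions over $K$, truncated in an arbitrary degree, and $\kappa=\Omega$.

Write $R\langle z\rangle=R[z,(1+\beta z)^{-1}]$. In both cases,

$$\kappa\text{ is $W$-invariant},\qquad s_0=\kappa(a_1)\,\theta\ \text{ on }R,\qquad \kappa-1\in(z\oplus z)R\langle z\rangle. \tag{1}$$

For $\Omega$, the last property follows from $z-\bar z=(z\oplus z)/(1+\beta z)$.

### 2.3 Residues

For any commutative ring $R$, call $c\in R$ a *point* if $1+\beta c$ is a unit. For $N\in R\langle z\rangle$ and points $c_i$, define

$$\operatorname{Res}_z\frac{N(z)}{(z-c_1)\cdots(z-c_d)}=\Big(\frac{N}{1+\beta z}\Big)[c_1,\dots,c_d]\in R .$$

Here $f[c_1,\dots,c_d]$ is the divided difference: the coefficient of $z^{d-1}$ in the remainder of $f$ modulo $\prod(z-c_i)$. The result does not depend on how the fraction is written. For $\beta=0$ it is the coefficient of $z^{-1}$ in the expansion at infinity.

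Call a function of ordered variables $x_1,\dots,x_m$ *admissible* if it is an element of $R\langle x_1\rangle\cdots\langle x_m\rangle$ divided by factors of the forms

$$x_i-c\ \ (c\text{ a point}),\qquad x_i\ominus x_j,\qquad x_i\oplus x_j\qquad(i<j).$$

For such functions set $\operatorname{Res}=\operatorname{Res}_{x_m}\cdots\operatorname{Res}_{x_1}$. This operation is $R$-linear and commutes with homomorphisms of the coefficient ring.

Suppose that $u$ is the last variable and $F(x,u)$ has no denominator $u-c'$ with $c'\in R$. Then $\operatorname{Res}_xF\in R\langle u\rangle$. Applying the homomorphism $u\mapsto c$ gives, for every point $c$,

$$\operatorname{Res}\frac{F(x,u)}{u\ominus c}=\operatorname{Res}F(x,c). \tag{2}$$

### 2.4 The closed formula

For $\lambda\in\mathcal P_n$ with $l$ parts, define sets of pairs $1\le i<j\le l$ by

$$\mathcal U=\{(i,j):\lambda_i+j-i\le2n\},\qquad \mathcal V=\{(i,j):\lambda_i+\lambda_j+j-i\le2n+1\}.$$

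Then $\mathcal V\subseteq\mathcal U$. Put

$$\mathcal H=\mathcal U\setminus\mathcal V,\qquad \nu_i=\lambda_i+\#\{j:(i,j)\in\mathcal H\}.$$

Take ordered variables $u_1,z_1,\dots,u_l,z_l$. Here **$u_j$ and $z_j$ are the same variable, except in type D when $\lambda_j=n+1$**. Put

$$\Phi_p(z)=\prod_{k=1}^p\frac1{z\ominus b_k},\qquad\chi(z,u)=\frac{z\ominus u}{z\oplus u},$$

$$G_j(u)=\kappa(u)\prod_{i:\,(i,j)\in\mathcal U}\chi(z_i,u),\qquad \psi_j(u)=\prod_{i<j}\frac{\chi(u_i,u)}{\chi(z_i,u)} .$$

Define $g_j$ according to the type:

$$\text{C:}\quad g_j=\frac{G_j(z_j)-1}{z_j\oplus z_j}-\beta;\qquad\qquad \text{B:}\quad g_j=G_j(z_j)\cdot\begin{cases}1&\lambda_j\le n,\\2+\beta z_j&\lambda_j>n;\end{cases}$$

$$\text{D:}\quad g_j=G_j(u_j)\,\psi_j(u_j)\cdot\begin{cases}1&\lambda_j\le n,\\ \big(\chi(u_j,z_j)\,\psi_j(z_j)\big)^{-1}&\lambda_j=n+1,\\ z_j\oplus z_j&\lambda_j\ge n+2.\end{cases}$$

The division in type C is exact, by (1) and the identity

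$$\chi(z,u)-1=-\frac{(1+\beta z)(u\oplus u)}{(1+\beta u)(z\oplus u)}. \tag{3}$$

**Theorem 1.** *In types B, C and D, for every $\lambda\in\mathcal P_n$, put*

$$I_\lambda=\prod_{j=1}^l\left(g_j\,\Phi_{\nu_j}(z_j)\,\frac{\Phi_n(u_j)}{\Phi_n(z_j)}\right)\prod_{(i,j)\in\mathcal H}(z_i\oplus u_j).$$

*Then $\operatorname{Res}I_\lambda=\sigma_\lambda$ if $\kappa=\Theta$, and $\operatorname{Res}I_\lambda=\gamma(\sigma_\lambda)$ if $\kappa=\Omega$.*

### 2.5 Giambelli and Pieri in type C

In type C write $\xi_w=A_w(1)$. This is zero unless $w\in\widetilde W^0$. The special classes are $\xi_r=\xi_{\rho_r}$ for $1\le r\le2n$. In homology, $\xi_{w_\lambda}=\sigma_\lambda$.

**Theorem 2 (Giambelli).** *Let $G=Sp_{2n}$.*

*(a) We have*

$$\Theta(z)=1+(z\oplus z)\sum_{r=1}^{2n}\xi_r\,(z\ominus b_1)\cdots(z\ominus b_{r-1}).$$

*With this substitution, Theorem 1 expresses $\sigma_\lambda$ as a polynomial of degree at most $l$ in $\xi_1,\dots,\xi_{2n}$, with coefficients in $S$.*

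*(b) Let $\beta=0$. Write $\kappa(z)=\sum\kappa_kz^k$, with $\kappa_k=0$ for $k<0$. For $p\in\mathbb Z$ put $c_p^{(m)}=\sum_{k\ge0}h_k(b_1,\dots,b_m)\kappa_{p+k}$. Let $R_{ij}$ raise the $i$th subscript by one and lower the $j$th by one, leaving superscripts fixed. Then*

$$2^{-l}\,\frac{\prod_{(i,j)\in\mathcal U}(1-R_{ij})}{\prod_{(i,j)\in\mathcal V}(1+R_{ij})}\;c^{(\nu_1)}_{\lambda_1}\cdots c^{(\nu_l)}_{\lambda_l} \tag{4}$$

*equals $\hat P^{(n)}_\lambda(y|a)$ for $\kappa=\Omega$, in which case $\kappa_k=Q_k(y)$. For $\kappa=\Theta$ it is a finite sum equal to $\sigma_\lambda$.*

*(c) If $\lambda_1+\lambda_2\le2n$, then $\hat P^{(n)}_\lambda(y|a)$ is the dual factorial $P$-function $\hat P_\lambda(y|b_1,b_2,\dots)$ of Nakagawa and Naruse. This fails for $\lambda=(n+1,n)$.*

Part (c) extends [IIS, Theorem 1.2], which assumes $|\lambda|\le2n$.

For the Pieri rule, let $\ell$, $\le$ and $\star$ denote the length, Bruhat order and Demazure product of $\widetilde W$. Let

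$$Z=\{x\in\widetilde W: x\le t_q\text{ for some }q\in[1,2n]\}.$$

Let $c(x)$ be the number of maximal intervals in $\operatorname{supp}x=\{k\in[0,n]:s_k\le x\}$. Put

$$E(x)=\{k\in[1,2n]:s_ks_{k-1}\le x\},\qquad F_x(u)=(u\oplus u)^{c(x)}\prod_{k\in E(x)}(u\ominus b_k).$$

For a polynomial $f$, and for $x\in Z\setminus\{1\}$, put

$$\Delta_rf=f[b_1,\dots,b_r]\prod_{k<r}(1+\beta b_k),\qquad C_r(x)=\Delta_r\frac{F_x(u)}{u\oplus u}.$$

The positive form of $C_r(x)$ uses three more definitions.

- For $1\le i\le j\le 2n$ let $\alpha_{i,j}=b_i\ominus b_j$. If $i<j$, this is $a_\alpha$ for a positive root $\alpha$.
- Let $\mathcal E(x)$ be the family of sets obtained from $E(x)$ as follows. For each maximal interval of $\operatorname{supp}x$ other than the lowest, with least element $k$, adjoin a nonempty subset of $\{k,k^*\}$.
- For $E\subseteq[1,2n]$, write $[1,r]\setminus E=\{i_1<\dots<i_d\}$ and $E\setminus[1,r]=\{j_1<\dots<j_e\}$. Put $N_r(E)=0$ if $d=0$. Otherwise, with $m(s)=1+|M\cap[1,s-1]|$, put

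$$N_r(E)=(1+\beta\alpha_{i_d,r})\sum_{\substack{M\subseteq[1,e]\\|M|=d-1}}\ \prod_{s\in M}(1+\beta\alpha_{i_{m(s)},j_s})\prod_{s\in[1,e]\setminus M}\alpha_{i_{m(s)},j_s}.$$

**Theorem 3 (Pieri).** *Let $G=Sp_{2n}$, $1\le r\le2n$ and $v\in\widetilde W^0$. With the convention $0^0=1$,*

$$\xi_r\,\xi_v=\sum_{\substack{x\in Z\setminus\{1\}\\x\star v\in\widetilde W^0}}\beta^{\ell(x)+\ell(v)-\ell(x\star v)}\,C_r(x)\,\xi_{x\star v}, \tag{5}$$

$$C_r(x)=\sum_{E\in\mathcal E(x)}\beta^{|E|+1-\ell(x)}N_r(E). \tag{6}$$

*In homology, every term contributing to the coefficient of $\xi_w$ is a product of positive roots. In K-homology, every term lies in $(-1)^{\ell(w)-\ell(v)-r}\,\mathbb Z_{\ge0}[e^{-\alpha}-1:\alpha\text{ simple}]$.*

At $a=0$, $C_r(x)$ is the coefficient of $u^{r-\ell(x)}$ in $(2+\beta u)^{c(x)-1}$. For $\beta=0$ this recovers the rule of [LSS1].

**Example.** Let $n=2$, $\beta=0$ and $\lambda=(3,2)$. Then $\mathcal U=\{(1,2)\}$, $\mathcal V=\emptyset$ and $\nu=(4,2)$. Formula (4) gives

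$$\sigma_{(3,2)}=\tfrac14\big(c_3^{(4)}c_2^{(2)}-c_4^{(4)}c_1^{(2)}\big)=\xi_3\xi_2-\xi_4\xi_1-(a_1+a_2)\xi_4\xi_2 .$$

It also gives $\sigma_{(4,r)}=\xi_4\xi_r$. In (5), the elements $x=s_1s_0,\ s_0s_1,\ s_1s_0s_1$ give

$$\xi_2\xi_3=\sigma_{(3,2)}+\sigma_{(4,1)}+(a_1+a_2)\sigma_{(4,2)}.$$

The two computations agree.

## 3. Proof of Theorem 1

The group $W$ acts on admissible functions through their coefficients. Hence $W$ and $D_1,\dots,D_{2n-1}$ commute with $\operatorname{Res}$. For $1\le k<2n$, the operator $D_k$ commutes with multiplication by $s_k$-invariant functions, and

$$\Phi_p\text{ is $s_k$-invariant unless }p\in\{k,2n-k\}. \tag{7}$$

**Lemma 2.**

*(i) For $1\le k<2n$, with $k\ne n$ in types B and D, we have $D_k\Phi_k(u)=\Phi_{k+1}(u)$.*

*(ii) For $1\le k<n$,*

$$D_k\big(\Phi_k(u)\Phi_{2n-k}(z)\big)=(z\oplus u)\,\Phi_{k+1}(u)\,\Phi_{2n-k+1}(z).$$

*(iii) In type B, $D_n\Phi_n(u)=(2+\beta u)\Phi_{n+1}(u)$.*

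*(iv) In type D, $D_{n+1}D_n\Phi_n(u)=(u\oplus u)\Phi_{n+2}(u)$.*

*Proof.* In cases (i) and (ii),

$$D_kf=\frac{(1+\beta b_{k+1})f-(1+\beta b_k)s_kf}{b_k-b_{k+1}} .$$

So for a rational function $h$ with $s_k$-invariant coefficients,

$$D_k\big((1+\beta b_k)h(b_k)\big)=(1+\beta b_k)(1+\beta b_{k+1})\,h[b_k,b_{k+1}].$$

Take first $h(x)=\frac1{u-x}$, and then $h(x)=\frac{z\oplus x}{u-x}=\frac{z\oplus u}{u-x}-(1+\beta z)$. This gives

$$D_k\frac1{u\ominus b_k}=\frac1{(u\ominus b_k)(u\ominus b_{k+1})},\qquad D_k\frac{z\oplus b_k}{u\ominus b_k}=\frac{z\oplus u}{(u\ominus b_k)(u\ominus b_{k+1})}.$$

By (7), $\Phi_{k-1}$ and $\Phi_{2n-k+1}$ are $s_k$-invariant. Also $\Phi_{2n-k}(z)=(z\oplus b_k)\Phi_{2n-k+1}(z)$. This proves (i) and (ii).

In type B we have $D_n=a_n^{-1}+\bar a_n^{-1}s_n$. So (iii) follows from

$$\frac{u\oplus a_n}{a_n}+\frac{u\oplus\bar a_n}{\bar a_n}=2+\beta u.$$

For (iv), note that $s_n\Phi_n=\Phi_{n-1}\Phi_{n+1}/\Phi_n$ and $D_{n+1}=D_{n-1}$. The function $\Phi_n$ is $s_{n-1}$-invariant. Now apply (ii) with $k=n-1$ and $z=u$. ∎

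Let $r=\lambda_l$ and $\lambda'=(\lambda_1,\dots,\lambda_{l-1})$, and let $\nu'$ be the sequence attached to $\lambda'$. The sets $\mathcal U,\mathcal V$ of $\lambda'$ are the restrictions of those of $\lambda$. The factors $g_1,\dots,g_{l-1}$ are the same for both partitions.

**Lemma 3.** *Let $i<l$.*

*(a) If $(i,l)\notin\mathcal U$, then $\nu_i'=\nu_i=2n$.*

*(b) If $(i,l)\in\mathcal V$, then $r\le\nu'_i=\nu_i\le2n-r$.*

*(c) If $(i,l)\in\mathcal H$, put $m_i=2n+1-\lambda_i-(l-i)$. Then $\nu_i'=2n-m_i$ and $\nu_i=\nu_i'+1>r$. These $m_i$ are distinct and satisfy $1\le m_i<\min(r,n)$.*

*Proof.* In case (b), $r\le\lambda_i\le\nu'_i=\nu_i\le\lambda_i+l-i-1\le2n-r$.

Now suppose $(i,l)\notin\mathcal V$. Then $\lambda_i>n$. Otherwise the parts from $\lambda_i$ onward would be distinct, giving $r+l-i\le\lambda_i\le n$ and $(i,l)\in\mathcal V$.

Moreover $(i,j)\notin\mathcal V$ for all $i<j<l$. This is clear if $\lambda_j>n$. If $\lambda_j\le n$, it follows from $\lambda_j+j\ge r+l$. Hence

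$$\nu_i'=\lambda_i+\min(l-i-1,\ 2n-\lambda_i).$$

This gives (a) and the values in (c).

In (c), we have $m_i\ge1$ because $(i,l)\in\mathcal U$, and $m_i<r$ because $(i,l)\notin\mathcal V$. We have $m_i<n$ because $\lambda_i>n$. Finally, $m_i$ increases strictly with $i$. ∎

*Proof of Theorem 1.* We use induction on $l$; the case $l=0$ is trivial. Put $I'=I_{\lambda'}$ and $u=u_l$. We must show that

$$D_{r-1}\cdots D_1D_0\operatorname{Res}I'=\operatorname{Res}I_\lambda .$$

All factors of $I'$ are $W$-invariant, except for the $\Phi_{\nu_i'}(z_i)$ and

$$\Pi=\prod_{i<l}\frac{\Phi_n(u_i)}{\Phi_n(z_i)}.$$

We have $\Pi=\psi_l=1$ unless the type is D and $r\le n+1$.

*Step 1: the operator $D_0$.* We have $\theta\Phi_{2n}=\Phi_{2n}$, and $\theta\Phi_p(z)=\chi(z,a_1)\Phi_p(z)$ for $1\le p<2n$. By Lemma 3, $\nu_i'<2n$ exactly when $(i,l)\in\mathcal U$. So (1) gives

$$s_0\operatorname{Res}I'=\operatorname{Res}\big(I'\,G_l(a_1)\,\psi_l(a_1)\big). \tag{8}$$

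Let $g(u)=g_l$ in type C, and $g(u)=G_l(u)\psi_l(u)$ in types B and D. In type C we have $D_0=(a_1\oplus a_1)^{-1}(s_0-1)-\beta$. In every type, (8) and (2) therefore give

$$D_0\operatorname{Res}I'=\operatorname{Res}\big(I'g(a_1)\big)=\operatorname{Res}\big(I'g(u)\Phi_1(u)\big). \tag{9}$$

The function $g(u)$ is $W$-invariant.

*Step 2: the operators $D_k$ with $1\le k<\min(r,n)$.* Lemma 3 and (7) give the following invariance properties.

- In cases (a) and (b), $\Phi_{\nu'_i}(z_i)$ is invariant under $s_1,\dots,s_{r-1}$.
- In case (c), $\Phi_{\nu_i'}(z_i)$ is $s_k$-invariant for $k<m_i$.
- In case (c), $\Phi_{\nu_i}(z_i)$ is $s_k$-invariant for $m_i<k<r$. Indeed $\nu_i>r>k$ and $\nu_i=2n-m_i+1>2n-k$.
- $\Pi$ is $s_k$-invariant for $k\ne n$.

Apply the $D_k$ to the last integrand in (9), in increasing order of $k$. If $k$ is not one of the $m_i$, Lemma 2(i) changes $\Phi_k(u)$ to $\Phi_{k+1}(u)$ and nothing else changes. If $k=m_i$, then $i$ is unique and Lemma 2(ii) applies. It makes the same change, replaces $\Phi_{\nu'_i}(z_i)$ by $\Phi_{\nu_i}(z_i)$, and inserts the $W$-invariant factor $z_i\oplus u$.

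Every $m_i$ occurs in this range. So the integrand becomes

$$\Phi_{\min(r,n)}(u)\;g(u)\;\Pi\;\prod_{i<l}g_i\,\Phi_{\nu_i}(z_i)\prod_{(i,j)\in\mathcal H}(z_i\oplus u_j). \tag{10}$$

Since $\nu_l=r$, this is $I_\lambda$ when $r\le n$.

*Step 3: the operators $D_k$ with $n\le k<r$.* By the list above, each $\Phi_{\nu_i}(z_i)$ with $i<l$ is invariant under all these $s_k$.

Suppose we are not in type D with $r=n+1$. Then $\Pi=1$, and the operators act only on $\Phi_n(u)$. By Lemma 2 they turn it into $\Phi_r(u)$ times $1$, $2+\beta u$ or $u\oplus u$, in types C, B and D respectively. The result is $I_\lambda$.

In type D with $r=n+1$, only $D_n=s_n$ remains. We have $s_n\Phi_n(z)=\Phi_n(z)/\chi(z,b_{n+1})$. So $s_n$ multiplies (10) by

$$\big(\chi(u,b_{n+1})\,\psi_l(b_{n+1})\big)^{-1}.$$

By (2), we may replace $b_{n+1}$ in this factor by a new last variable $z_l$, provided we also multiply by

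$$\frac1{z_l\ominus b_{n+1}}=\frac{\Phi_{n+1}(z_l)}{\Phi_n(z_l)}.$$

The result is again $I_\lambda$. ∎

## 4. Proof of Theorem 2

**(a)** We have $\xi_1=\eta(b_1)$. For $1\le r<2n$,

$$A_r=\frac{1+\beta b_r}{b_r-b_{r+1}}(1-s_r).$$

The reflection $s_r$ fixes $\eta$, preserves the set $\{b_1,\dots,b_{r-1}\}$, and sends $b_r$ to $b_{r+1}$. Induction on $r$ gives

$$\xi_r=\Delta_r\eta. \tag{11}$$

Newton's interpolation formula now reads $\eta(z)=\sum_r\xi_r\prod_{k<r}(z\ominus b_k)$. This is the stated formula for $\Theta$.

Treat the $\xi_r$ as indeterminates. By (3), each $g_j$ is admissible over $S[\xi_1,\dots,\xi_{2n}]$ and has degree at most one in the $\xi_r$. No denominator of $I_\lambda$ involves the $\xi_r$. So $\operatorname{Res}I_\lambda$ is a polynomial over $S$ of degree at most $l$. Since $\operatorname{Res}$ commutes with specialization, its value in $\mathcal L$ is $\sigma_\lambda$.

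**(b)** For $\beta=0$, Theorem 1 remains true with each $g_j$ replaced by $G_j(z_j)/(2z_j)$. This function is also $W$-invariant, so only the equality of the outer terms of (9) needs a new proof.

Put $H(u)=\operatorname{Res}_{z_{l-1}}\cdots\operatorname{Res}_{z_1}\big(I'G_l(u)\big)\in R[u]$. Since $G_l(0)=1$, we have $H(0)=\operatorname{Res}I'$. By (8), $H(a_1)=s_0\operatorname{Res}I'$. Hence

$$\operatorname{Res}_u\frac{H(u)}{2u(u-a_1)}=\frac{H(a_1)-H(0)}{2a_1}=D_0\operatorname{Res}I',$$

as required.

The modified integrand is

$$2^{-l}\prod_{j=1}^l\frac{\kappa(z_j)}{z_j\prod_{k\le\nu_j}(z_j-b_k)}\cdot\frac{\prod_{\mathcal U}(z_i-z_j)}{\prod_{\mathcal V}(z_i+z_j)} .$$

Expand it at infinity in $z_1$, then in $z_2$, and so on. By the definition of $\nu$, the expansion is

$$2^{-l}\prod_{j=1}^l\Big(z_j^{-\lambda_j-1}\sum_pc_p^{(\nu_j)}z_j^p\Big)\cdot\frac{\prod_{\mathcal U}(1-z_j/z_i)}{\prod_{\mathcal V}(1+z_j/z_i)} .$$

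The coefficient of $(z_1\cdots z_l)^{-1}$ is (4). For $\kappa=\Theta$ we have $c_p^{(m)}=0$ for $p>2n$, so only finitely many terms are nonzero. For $\kappa=\Omega$ the same argument applies in each degree in $y$.

**(c)** If $\lambda_1+\lambda_2\le2n$, then $\lambda_2\le n$, so $\lambda$ is strict. For $i<j$,

$$\lambda_i+\lambda_j+j-i\le\lambda_i+\lambda_{i+1}+1\le2n+1.$$

Thus $\mathcal U=\mathcal V$ consists of all pairs, and $\nu=\lambda$. So (4), with $\kappa=\Omega$, depends on $n$ only through $b_1,\dots,b_{\lambda_1}$.

Apply this in a rank $N\ge\max(n,|\lambda|)$, where those parameters are independent variables. By [IIS, Theorem 1.2], (4) is then $\hat P_\lambda(y|a)$, which involves only $a_1,\dots,a_{\lambda_1}$ [IIS, §2.4]. Substituting $a_k\mapsto b_k$ proves the first claim.

For $\lambda=(n+1,n)$ and $a=0$, the operator in (4) is

$$1-R_{12}=(1+R_{12})\frac{1-R_{12}}{1+R_{12}}.$$

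Schur's two-row formula for $Q$-functions shows that (4) equals $P_{(n+1,n)}+P_{(n+2,n-1)}$. This differs from $P_{(n+1,n)}$. ∎

## 5. Proof of Theorem 3

We work in the nil-Hecke ring $\mathbb A=\bigoplus_{x\in\widetilde W}SA_x$ [KK, LSS2]. It is a subring of the twisted group algebra of $\widetilde W$ over $K$. It contains $\widetilde W$ and acts on $\mathcal L$. Since $A_k^2=\beta A_k$, we have

$$A_xA_v=\beta^{\ell(x)+\ell(v)-\ell(x\star v)}A_{x\star v}.$$

The key point is that a single polynomial $F_x$ gives the coefficient of $A_x$ in all $2n$ translations.

**Proposition 4.** *For $1\le q\le2n$,*

$$t_q=\sum_{x\in Z}F_x(b_q)A_x .$$

*Moreover, $\ell(x)=c(x)+|E(x)|$ for $x\in Z$.*

*Proof.* We have $ws_k=w+w(b_{k+1}\ominus b_k)\,wA_k$. Iterating gives the standard subword rule (compare [Bi]). To expand $s_{k_1}\cdots s_{k_N}$ in the $A_x$, multiply out $\prod_j(1+\omega_jA_{k_j})$ as if scalars were central. Here the *weight* of the $j$th letter is

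$$\omega_j=s_{k_1}\cdots s_{k_{j-1}}(b_{k_j+1}\ominus b_{k_j}).$$

Let $m=\min(q,q^*)$ and $u=b_q$. Consider the palindromes

$$V=s_{m-1}\cdots s_1s_0s_1\cdots s_{m-1},\qquad\Lambda=s_m\cdots s_{n-1}s_ns_{n-1}\cdots s_m .$$

Then $t_m=V\Lambda$ and $t_{m^*}=\Lambda V$. Both palindromes act on $S$ by $a_m\leftrightarrow\bar a_m$. In either order, direct computation gives these weights.

- The middle letters $s_0$ and $s_n$ have weight $u\oplus u$.
- In $V$, the left and right copies of $s_k$ have weights $u\ominus a_k$ and $u\oplus a_k$.
- In $\Lambda$, the left and right copies of $s_k$ have weights $u\oplus a_{k+1}$ and $u\ominus a_{k+1}$.

*Step 1: one palindrome.* We show that each central subword $Y$ of $V$ or $\Lambda$ is reduced and contributes $\sum_{x\le Y}F_x(u)A_x$. We also show that the length formula holds for $x\le Y$. These claims are clear for the middle letter.

Let $Y=s_kY's_k$, and let $s_{k'}$ be the outer letter of $Y'$. Define $h\in[1,2n]$ by $s_hs_{h-1}=s_ks_{k'}$. Then $s_{h^*}s_{h^*-1}=s_{k'}s_k$, and the two new weights are $u\ominus b_h$ and $u\ominus b_{h^*}$. For each $x\le Y'$ we must expand

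$$\big(1+(u\ominus b_h)A_k\big)\,F_x(u)A_x\,\big(1+(u\ominus b_{h^*})A_k\big). \tag{12}$$

Suppose $k'\notin\operatorname{supp}x$. Then $A_k$ commutes with $A_x$. Since $(u\ominus b_h)\oplus(u\ominus b_{h^*})=u\oplus u$, expression (12) equals

$$F_x(u)\big(A_x+(u\oplus u)A_{s_kx}\big).$$

This has the required form, because $c(s_kx)=c(x)+1$ and $E(s_kx)=E(x)$.

Suppose $k'\in\operatorname{supp}x$. The subword property gives

$$E(s_kx)=E(x)\sqcup\{h\},\qquad E(xs_k)=E(x)\sqcup\{h^*\}.$$

In particular $s_kx\ne xs_k$, so the exchange condition gives $\ell(s_kxs_k)=\ell(x)+2$. Then $E(s_kxs_k)=E(x)\sqcup\{h,h^*\}$. All four elements $x,s_kx,xs_k,s_kxs_k$ have the same value of $c$. So the four terms of (12) again have the required form.

In both cases the length formula is preserved. Taking $x=Y'$ shows that $Y$ is reduced. Every element below $Y$ arises exactly once, since $x$ is the shortest element of its double coset under $\langle s_k\rangle$.

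*Step 2: the product.* The supports of $V$ and $\Lambda$ are disjoint. So each $x\le t_q$ is uniquely a length-additive product of some $x'\le V$ and $x''\le\Lambda$, in the appropriate order.

If $m-1$ and $m$ are not both in $\operatorname{supp}x$, then $F_x=F_{x'}F_{x''}$. If they both are, two intervals merge and $E(x)=E(x')\sqcup E(x'')\sqcup\{q^*\}$. One factor $u\oplus u$ is then replaced by $u\ominus b_{q^*}$, which has the same value at $u=b_q$.

This proves the length formula and the identity

$$t_q=\sum_{x\le t_q}F_x(b_q)A_x.$$

It also shows that $q\notin E(x)$ for $x\le t_q$.

*Step 3: the remaining terms vanish.* Let $x\le t_q$ and $x\not\le t_p$. It suffices to show that $p\in E(x)$, since then $F_x(b_p)=0$.

If $p=q^*$, the factors $x'$ and $x''$ cannot commute. So $m-1,m\in\operatorname{supp}x$, and $p\in E(x)$ by Step 2.

Otherwise, let $\tau\in W$ be the reflection exchanging $p$ and $q$, and put $\delta=b_p-b_q$. Conjugating $s_1=1+(b_2\ominus b_1)A_1$ shows that $\tau=1+\delta X$ for some $X\in\mathbb A$. Translations commute with $S$, and $\tau(\delta)=-\delta$. Therefore

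$$t_p=\tau t_q\tau=t_q+\delta\,(Xt_q-\tau t_qX).$$

Comparing coefficients of $A_x$ gives $F_x(b_q)\in\delta S$.

The ring $S/\delta S$ is a domain. In it, $b_q\oplus b_q\ne0$, and $b_q\ominus b_k\ne0$ for $k\notin\{p,q\}$. Since $q\notin E(x)$, we must have $p\in E(x)$. ∎

*Proof of (5).* By Proposition 4,

$$\eta(b_q)=\sum_{x\in Z\setminus\{1\}}\frac{F_x(b_q)}{b_q\oplus b_q}A_x\qquad(1\le q\le 2n).$$

The functional $\Delta_r$ is a $K$-linear combination of evaluations at $b_1,\dots,b_r$. So (11) gives $\xi_r=\sum_{x\in Z\setminus\{1\}}C_r(x)A_x$ in $\mathbb A$. Applying this operator to $\xi_v=A_v(1)$ gives (5).

*Proof of (6).* Let $k$ be the least element of a maximal interval of $\operatorname{supp}x$ other than the lowest. Then $k-1\notin\operatorname{supp}x$, so $k,k^*\notin E(x)$. There are $c(x)-1$ such $k$. For each of them, expand one factor of $F_x/(u\oplus u)$ as

$$u\oplus u=(u\ominus b_k)+(u\ominus b_{k^*})+\beta(u\ominus b_k)(u\ominus b_{k^*}). \tag{13}$$

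Using $\ell(x)=c(x)+|E(x)|$, we obtain

$$\frac{F_x(u)}{u\oplus u}=\sum_{E\in\mathcal E(x)}\beta^{|E|+1-\ell(x)}\prod_{k\in E}(u\ominus b_k).$$

It remains to show that $\Delta_r\prod_{k\in E}(u\ominus b_k)=N_r(E)$. Both sides vanish if $d=0$. Otherwise put $B_k=1+\beta b_k$. Each factor $u-b_k$ with $k\le r$ cancels a node of the divided difference, so

$$\Delta_r\prod_{k\in E}(u\ominus b_k)=\frac{B_{i_d}}{B_r}\,B_{i_1}\cdots B_{i_{d-1}}\Big(\prod_{s=1}^e(u\ominus b_{j_s})\Big)[b_{i_1},\dots,b_{i_d}].$$

Apply the Leibniz rule for divided differences. Each linear factor $u\ominus b_{j_s}$ does one of two things. It is evaluated at the current node $b_{i_m}$, giving $\alpha_{i_m,j_s}$, or it advances to the next node, giving $1/B_{j_s}$.

Exactly $d-1$ factors advance; let $M$ be the set of their indices. Combine the advance from $b_{i_m}$ with the prefactor $B_{i_m}$. Since $B_i/B_j=1+\beta\alpha_{i,j}$, the sum is $N_r(E)$. This proves (6).

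*Positivity.* For $i<j$, $\alpha_{i,j}$ is an $\oplus$-sum of elements $a_\alpha$ with $\alpha$ simple. Give these elements degree $1$ and give the symbol $\beta$ degree $-1$. Then each term of (5) and (6) that contributes to $\xi_w$ is a polynomial in these symbols with nonnegative integer coefficients. It is homogeneous of degree $\ell(w)-\ell(v)-r$. Setting $\beta=0$ or $\beta=-1$ gives the last assertions of Theorem 3. ∎

### The Lam–Shimozono conjecture in type C

Let $\beta=0$. Define $\zeta^x(w)$ by $w=\sum_x(-1)^{\ell(x)}\zeta^x(w)A_x$; these are the fixed-point restrictions of the cohomology Schubert classes. Put $v_q=s_{q-1}\cdots s_1\theta=s_q\cdots s_{2n-1}$. The conjecture in [LS, §4.2 of the arXiv version] states that for $x\ne1$ and $r<2n$, the coefficient of $A_x$ in $\xi_r$ is

$$(-1)^{\ell(x)}\sum_{q=1}^r\frac{\zeta^{v_r}(v_q)}{\zeta^{t_q}(t_q)}\,\zeta^x(t_q). \tag{14}$$

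The $v_r$ index the Schubert classes of $\mathbb P^{2n-1}$, which are classes of coordinate subspaces. Hence $\zeta^{v_r}(v_q)=\prod_{k>r}(b_q-b_k)$. Proposition 4 gives $\zeta^{t_q}(t_q)=2b_q\prod_{k\ne q}(b_q-b_k)$.

So (14) vanishes for $x\notin Z$. For $x\in Z\setminus\{1\}$ it equals

$$\sum_{q=1}^r\frac{F_x(b_q)}{2b_q\prod_{k\le r,\,k\ne q}(b_q-b_k)}=C_r(x).$$

This proves the conjecture for $Sp_{2n}$. Pieri rules in types B and D are not treated here.

## References

- [Bi] S. Billey, *Kostant polynomials and the cohomology ring for $G/B$*, Duke Math. J. 96 (1999).
- [BMP] J. Blasiak, J. Morse, A. Pun, *Demazure crystals and the Schur positivity of Catalan functions*, Invent. Math. (2024).
- [BMPS] J. Blasiak, J. Morse, A. Pun, D. Summers, *Catalan functions and $k$-Schur positivity*, arXiv:1804.03701.
- [BMS] J. Blasiak, J. Morse, G. Seelinger, *$K$-theoretic Catalan functions*, arXiv:2010.01759.
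- [Br] K. Brahma, *Pieri rules in the torus-equivariant $K$-homology of affine Grassmannians of type A*, arXiv:2611.40579.
- [BIS] K. Brahma, T. Ikeda, M. Shimozono, *Equivariant $K$-homology of affine Grassmannians of orthogonal groups*, arXiv:2611.34174.
- [IIN] T. Ikeda, S. Iwao, S. Naito, *Closed $k$-Schur Katalan functions as $K$-homology Schubert representatives of the affine Grassmannian*, arXiv:2203.14483.
- [IIS] T. Ikeda, S. Iwao, M. Shimozono, *Equivariant homology of the symplectic affine Grassmannian and dual affine Schur $P$-functions*, arXiv preprint, November 2025.
- [KK] B. Kostant, S. Kumar, *The nil Hecke ring and cohomology of $G/P$ for a Kac–Moody group $G$*, Adv. Math. 62 (1986).
- [LSS1] T. Lam, A. Schilling, M. Shimozono, *Schubert polynomials for the affine Grassmannian of the symplectic group*, Math. Z. 264 (2010).
- [LSS2] T. Lam, A. Schilling, M. Shimozono, *$K$-theory Schubert calculus of the affine Grassmannian*, Compos. Math. 146 (2010).
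- [LS] T. Lam, M. Shimozono, *Equivariant Pieri rule for the homology of the affine Grassmannian*, J. Algebraic Combin. 36 (2012), arXiv:1105.5154.
- [LR] C. Li, V. Ravikumar, *Equivariant Pieri rules for isotropic Grassmannians*, Math. Ann. 365 (2016).
- [Pe] D. Peterson, MIT lecture notes, 1997.
- [Po] S. Pon, *Affine Stanley symmetric functions for classical types*, J. Algebraic Combin. 36 (2012).
- [Se] G. Seelinger, Ph.D. thesis, University of Virginia, 2021.
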